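\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ce}{\coloneqq}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nH}{{}_\nu H}
\newcommand{\nB}{{}_\nu B}
\newcommand{\XT}{X^{\mathrm{Tr}}}

\title[The stochastic Cahn--Hilliard equation: a short proof]{A short proof of global well-posedness for the stochastic Cahn--Hilliard equation in critical spaces}
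\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bau, Chiusole, Geiss, Klioba and Werner recently proved that the stochastic Cahn--Hilliard equation with transport-type noise is globally well-posed for data in critical Besov spaces in dimensions three and four, and that its solutions regularise instantaneously. We give a simpler proof of their theorem. It rests on one criterion: a solution that lies in $L^4_tL^\infty_x$ up to a stopping time is regular up to and including that time. Local solutions satisfy this condition by interpolation, and a single energy estimate shows that it persists up to the explosion time. Both dimensions and all admissible data are treated at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sO\subseteq\R^d$, $d\in\{3,4\}$, be a bounded $C^\infty$ domain with outer unit normal $\nu$. We consider the equation
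\begin{equation}\tag{SCH}\label{SCH}
\left\{
\begin{aligned}
\dd u+\Delta^2u\,\dd t&=\Delta(u^3-u)\,\dd t+\sum_{n\ge1}\big(\psi^0_n(u)+\psi^1_n\cdot\nabla u\big)\,\dd W^n &&\text{in }(0,\infty)\times\sO,\\
\partial_\nu u&=\partial_\nu\Delta u=0&&\text{on }(0,\infty)\times\partial\sO,\\
u(0)&=u_0&&\text{in }\sO,
\end{aligned}
\right.
\end{equation}
driven by independent Brownian motions $W^n$. Its global well-posedness for scaling-critical initial data is the main theorem of Bau, Chiusole, Geiss, Klioba and Werner~\cite{BCGKW}. Our aim is to prove that theorem by a shorter route.

\subsection{Deterministic setting}
Without noise, \eqref{SCH} is the model of phase separation going back to Cahn and Hilliard~\cite{CH}. It can be written as $\partial_tu=\Delta\mu(u)$ with the chemical potential
\[
\mu(u)\ce-\Delta u+f(u),\qquad f(y)\ce y^3-y.
\]
The free energy controls $u$ in $L^\infty_tH^1_x$ and $\nabla\mu(u)$ in $L^2_tL^2_x$. We refer to~\cite{EZ} for global existence when $d\le3$, and to~\cite{PSW} for the theory in critical spaces.

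\subsection{Stochastic setting}
Da Prato and Debussche~\cite{DD} treated additive noise, and Scarpa~\cite{Sc} treated multiplicative noise and singular potentials for $d\le 3$. Agresti and Veraar developed a general theory of parabolic SPDEs in critical spaces~\cite{AV1,AV2,AV4}. For the Cahn--Hilliard equation they obtained local solutions in~\cite{AV1}, and global ones for $d\le2$ in~\cite{AV3}.

The proof in~\cite{BCGKW} first builds a global theory for $H^1$-data. It then constructs local solutions for rough data and identifies them with $H^1$-solutions at positive times. The same strategy has since been used in~\cite{BEMO} for the stochastic Landau--Lifshitz--Baryakhtar equation with $d\le3$. We know of no other proof of the theorem of~\cite{BCGKW}.

\subsection{Scaling and criticality}
The equation $\partial_tu+\Delta^2u=\Delta u^3$ on $\R^d$ is preserved by $u\mapsto Ru(R^4t,Rx)$. The invariant spaces of initial data include $\dot B^{d/q-1}_{q,p}$, and $\dot H^1$ is one of them exactly when $d=4$. The quantity
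\begin{equation}\label{eq:serrin}
\int\|u(t)\|_{L^\infty}^4\,\dd t
\end{equation}
is invariant as well. It involves neither the dimension nor the exponents that describe the data, which is why it allows us to treat all cases together.

\subsection{Main results}
The function spaces and the notion of solution are recalled in Section~\ref{sec:prelim}. We write $w_\kappa(t)\ce t^\kappa$.

\begin{theorem}[{\cite[Theorem 1.1]{BCGKW}}]\label{thm:main}
Let $d\in\{3,4\}$ and $\psi^1\in\ell^2(\R^d)$. Let $\psi^0\in C^1(\R;\ell^2)$ satisfy, for some $L\ge0$,
\[
\|\partial_y\psi^0(y)-\partial_y\psi^0(y')\|_{\ell^2}\le L|y-y'|,\qquad\|\psi^0(y)\|_{\ell^2}\le L(1+|y|),\qquad y,y'\in\R.
\]
Assume either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $p=q=2$ and $s=\kappa=0$, or
\item\label{b} $p\in(2,\infty)$, $\kappa\in[0,p/2-1)$, $s\in[0,1)$, $q\in[2,\frac{2d}{2+s})$, and $\frac{1+\kappa}p\le1-\frac14(s+\frac dq)$.
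\end{enumerate}
Then the following hold for every $u_0\in L^0_{\F_0}(\Omega;\nB^{3-s-4(1+\kappa)/p}_{q,p})$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} Equation \eqref{SCH} has exactly one global solution $u$ in the class $L^p_\loc([0,\infty),w_\kappa;\nH^{3-s,q})$.
\item\label{ii} Almost surely, for all $\theta\in[0,1/2)$,
\begin{align}
u&\in H^{\theta,r}_\loc((0,\infty);\nH^{3-4\theta,\zeta}),&&r\in(2,\infty),\ \zeta\in[2,\infty),\label{eq:reg}\\
u&\in C^\theta_\loc((0,\infty);C^\beta(\overline\sO)),&&0\le\beta<3-4\theta.\label{eq:hoelder}
\end{align}
In particular, $u\in C^{\theta,6\theta}_\loc((0,\infty)\times\sO)$ for all $\theta\in(0,1/2)$.
\item\label{iii} For every $T>0$ there is a constant $C_T$, independent of $u$, such that for $0<t<T$
\begin{equation}\label{eq:apriori}
\E\|u\|^2_{C([t,T];H^1)}\le C_T\big(1+\E\|u(t)\|_{L^4}^4+\E\|u(t)\|_{H^1}^2\big).
\end{equation}
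\end{enumerate}
In case \ref{a}, the space of initial data is $H^1$, the paths of $u$ lie in $L^2_\loc([0,\infty);\nH^3)\cap C([0,\infty);H^1)$ a.s., and \eqref{eq:apriori} holds for $t=0$ too. For each $\varepsilon>1/3$, the parameters in case \ref{b} can be chosen so that all $u_0\in L^0_{\F_0}(\Omega;\nH^{\varepsilon,q})$ are admissible.
\end{theorem}

Here $C^{\theta,6\theta}_\loc((0,\infty)\times\sO)$ has its usual meaning $C^\theta_\loc((0,\infty);C(\overline\sO))\cap L^\infty_\loc((0,\infty);C^{6\theta}(\overline\sO))$. Taken literally, the definition in \cite[Subsection 2.1]{BCGKW} also asks the spatial derivatives of order at most $6\theta$ to be $\theta$-H\"older in time. For $\theta<1/3$ this follows from \eqref{eq:hoelder}. For $\theta\ge1/3$ it is false in general, as we show in Remark~\ref{rem:hoelder}.

\subsection{Main contributions}
The proof follows a single local solution $(u,\sigma)$ and has three steps.
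\begin{enumerate}
\item If \eqref{eq:serrin} is finite up to a stopping time $\tau\le\sigma$, then $u$ is regular up to and including $\tau$ (Proposition~\ref{prop:criterion}). This uses linear theory only. Criticality is dealt with pathwise, by a scalar integral inequality.
\item By interpolation, \eqref{eq:serrin} is finite on compact subintervals of $(0,\sigma)$. So $u$ is regular there, and It\^o's formula applies to the energy (Proposition~\ref{prop:energy}).
\item The energy and its dissipation bound \eqref{eq:serrin} up to $\sigma$ (Lemma~\ref{lem:elliptic}). So the first step applies again and excludes explosion.
\end{enumerate}

Using one criterion twice replaces the separate variational theory, the two regularisation lemmas with the abstract bootstrapping theorems behind them, and the transference of blow-up criteria in \cite[Sections 3, 5.2 and 5.3]{BCGKW}. One energy estimate replaces the $L^2$-, $L^4$- and $H^1$-estimates, the Yosida approximation and the stochastic Gronwall inequality in \cite[Sections 4.2--4.5]{BCGKW}. The $L^2_tH^3_x$-estimate for $d=4$ in \cite[Section 4.6]{BCGKW} is not needed. We quote two general results on SPDEs, Theorems~\ref{thm:SMR} and~\ref{thm:local}, both from the Agresti--Veraar framework on which \cite{BCGKW} also relies. No result of \cite{BCGKW} is used.

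Several ingredients are borrowed. Criteria of the type \eqref{eq:serrin} go back to Serrin~\cite{Se}, and abstract blow-up criteria of this kind appear in~\cite{PSW,AV2}. The splitting in Lemma~\ref{lem:gronwall} is the device of Brezis and Kato~\cite{BK}. The test function in Lemma~\ref{lem:elliptic} is classical for monotone elliptic equations~\cite{BS} and familiar for the chemical potential, see e.g.~\cite{Ab}. Splitting off the stochastic convolution and applying It\^o's formula to the free energy are standard~\cite{DD}, and a shifted free energy is also used in~\cite{BEMO}. From~\cite{BCGKW} we take the H\"older exponents in Lemma~\ref{lem:lipschitz}, the parameters for $\varepsilon>1/3$, and the observation that the dissipation of the $L^2$-norm controls the It\^o correction of the energy.

\subsection*{Overview}
Section~\ref{sec:prelim} collects the results we quote. The local solution is constructed in Section~\ref{sec:local}, and the regularity criterion is proved in Section~\ref{sec:reg}. Section~\ref{sec:global} contains the energy estimate and the proof of Theorem~\ref{thm:main}.

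\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The assumptions of Theorem~\ref{thm:main} are in force from now on. We write $\|\cdot\|_\zeta$ for the norm of $L^\zeta=L^\zeta(\sO)$, $(\cdot,\cdot)$ for the $L^2$-pairing, and $|\cdot|$ for Euclidean and $\ell^2$-norms. Put
\[
F(v)\ce\Delta f(v),\qquad G(v)\ce\psi^0(v)+\psi^1\cdot\nabla v,\qquad\delta\ce\frac{1+\kappa}p,\qquad e\ce s+\frac dq.
\]
Note that $|\partial_y\psi^0(y)|\lesssim1+|y|$. In both cases \ref{a} and \ref{b},
\begin{equation}\label{eq:parameters}
\frac1p\le\delta\le\min\Big\{\frac12,\,1-\frac e4\Big\},\qquad1+\frac s2\le\frac dq\le2,\qquad1<e<d.
\end{equation}

\subsection{Function spaces}
For $\zeta\in(1,\infty)$ and $\alpha\in[0,4]$, let
\[
\nH^{\alpha,\zeta}\ce\big[L^\zeta,\{v\in H^{4,\zeta}:\partial_\nu v=\partial_\nu\Delta v=0\}\big]_{\alpha/4},\qquad\nH^{-\alpha,\zeta}\ce(\nH^{\alpha,\zeta'})^*.
\]
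We omit $\zeta$ if it equals $2$. The spaces $\nB^\alpha_{\zeta,p}$ arise from this scale by real interpolation.

The following facts are standard, see \cite[Chapter V]{Am} and~\cite{Tr}. The scale is stable under complex interpolation. For $\alpha>0$, the spaces $\nH^{\alpha,\zeta}$ and $\nB^\alpha_{\zeta,p}$ embed into the usual spaces $H^{\alpha,\zeta}$ and $B^\alpha_{\zeta,p}$. One has $\nH^{\alpha,\zeta}=H^{\alpha,\zeta}$ for $\alpha\in[0,1]$, and $\nH^{\alpha,\zeta}=\{v\in H^{\alpha,\zeta}:\partial_\nu v=0\}$ for $\alpha\in[2,3]$. The Neumann Laplacian $\Delta$ maps $\nH^{\alpha,\zeta}$ to $\nH^{\alpha-2,\zeta}$, and
\begin{equation}\label{eq:ellreg}
\|v\|_{H^{2,\zeta}}\lesssim\|\Delta v\|_\zeta+\|v\|_\zeta,\qquad v\in\nH^{2,\zeta}.
\end{equation}
On this scale, a shift of $\Delta^2$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ \cite[Theorem 2.3]{DDHPV}. In particular, $S(t)\ce\exp(-t\Delta^2)$ is an analytic semigroup and
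\begin{equation}\label{eq:smoothing}
\|S(t)\Delta v\|_\zeta\lesssim_{T,\zeta}t^{-1/2}\|v\|_\zeta,\qquad0<t\le T.
\end{equation}

We need two interpolation inequalities. Real interpolation gives, for $\alpha>d/q$,
\begin{equation}\label{eq:interp}
\|v\|_\infty\lesssim\|v\|_{B^{d/q}_{q,1}}\lesssim\|v\|_{B^{d/q-1}_{q,p}}^{1-\vartheta}\|v\|_{H^{\alpha,q}}^\vartheta,\qquad\vartheta=\frac1{1+\alpha-d/q}.
\end{equation}
Since $d\le4$, the Gagliardo--Nirenberg inequality $\|v\|_\infty\lesssim\|v\|_4^{1-d/8}\|v\|_{H^{2,4}}^{d/8}$ and the embedding $H^1\hra L^4$ give
\begin{equation}\label{eq:GN}
\|v\|_\infty^2\lesssim\|v\|_4\|v\|_{H^{2,4}}\lesssim\|v\|_{H^1}\|v\|_{H^3}.
\end{equation}

\subsection{Stochastic setup}
The $W^n$ are independent standard Brownian motions on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the usual conditions, and $W=(W^n)_{n\ge1}$. Integrands take values in the space $\gamma(X)\ce\gamma(\ell^2,X)$ of $\gamma$-radonifying operators, see \cite[Chapter 9]{HNVW}. An embedding $X\hra Y$ induces $\gamma(X)\hra\gamma(Y)$, and $\gamma(H^{k,\zeta})=H^{k,\zeta}(\sO;\ell^2)$ for $k\in\{0,1\}$. The transport term is a sum of $d$ operators of rank at most one, so for every Banach space $X$
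\begin{equation}\label{eq:transport}
\|\psi^1\cdot\nabla v\|_{\gamma(X)}\lesssim\sum_{j=1}^d\|\partial_jv\|_X.
\end{equation}

\subsection{Stochastic evolution equations}
The linear problem $\dd U+\Delta^2U\,\dd t=g_0\,\dd t+g_1\,\dd W$, $U(0)=0$, is solved by
\[
U(t)=S*g_0(t)+S\diamond g_1(t)\ce\int_0^tS(t-t')g_0(t')\,\dd t'+\int_0^tS(t-t')g_1(t')\,\dd W(t').
\]
Testing with the Neumann eigenfunctions reduces it to scalar linear equations. Hence $U$ does not depend on the space of the scale in which the integrals are formed, and any solution up to a stopping time agrees with $U$ up to that time.

\begin{theorem}[Stochastic maximal regularity; {\cite{NVW}, \cite[Theorem 3.14 and Proposition 3.11]{AV4}}]\label{thm:SMR}
Let $\alpha\in\{1,2,3\}$, $r\in(2,\infty)$, $\zeta\in[2,\infty)$ and $T<\infty$. Let $g_0,g_1$ be progressively measurable with
\[
g_0\in L^r(0,T;\nH^{\alpha-4,\zeta}),\qquad g_1\in L^r(0,T;\gamma(\nH^{\alpha-2,\zeta}))\qquad\text{a.s.}
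\]
Then a.s.\ $S*g_0+S\diamond g_1\in H^{\theta,r}(0,T;\nH^{\alpha-4\theta,\zeta})$ for all $\theta\in[0,1/2)$.
\end{theorem}

For the nonlinear problem, set
\[
X_\beta\ce\nH^{4\beta-1-s,q}\quad(0\le\beta\le1),\qquad\XT\ce(X_0,X_1)_{1-\delta,p}=\nB^{3-s-4\delta}_{q,p}.
\]
Our notion of solution is that of \cite[Subsection 2.3]{BCGKW}.

\begin{definition}\label{def:solution}
A local solution of \eqref{SCH} consists of a stopping time $\sigma$ and a progressively measurable process $u$ on $[0,\sigma)$ with the following property. There are bounded stopping times $\sigma_m\uparrow\sigma$ such that a.s.\ $u\in L^p(0,\sigma_m,w_\kappa;X_1)\cap C([0,\sigma_m];\XT)$ and
\[
u(t)=u_0+\int_0^t\big(F(u)-\Delta^2u\big)\,\dd t'+\int_0^tG(u)\,\dd W\quad\text{in }X_0,\qquad t\le\sigma_m.
\]
The solution is global if $\sigma=\infty$ a.s.
\end{definition}

\begin{theorem}[Abstract local well-posedness; \cite{AV1,AV2,AV4}]\label{thm:local}
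Suppose that, for all $v,w\in X_1$,
\begin{multline}\label{eq:lipschitz}
\|F(v)-F(w)\|_{X_0}+\|G(v)-G(w)\|_{\gamma(X_{1/2})}\\
\lesssim\big(1+\|v\|_{X_{1-2\delta/3}}^2+\|w\|_{X_{1-2\delta/3}}^2\big)\|v-w\|_{X_{1-2\delta/3}}+\|v-w\|_{X_{1-\delta/2}}.
\end{multline}
Then for each $u_0\in L^0_{\F_0}(\Omega;\XT)$ there is a local solution $(u,\sigma)$ with $\sigma>0$ a.s.\ such that
\begin{enumerate}
\item every local solution agrees with $u$ as long as both exist;
\item a.s.\ on $\{\sigma<\infty\}$, the limit $\lim_{t\uparrow\sigma}u(t)$ does not exist in $\XT$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1(1),(2)]{AV4}, in the form proved in Sections 4 and 5 there. We use Assumption 4.1 of that paper with the pairs $(\rho,\beta)=(2,1-2\delta/3)$ and $(0,1-\delta/2)$. Both satisfy the required conditions $\beta\in(1-\delta,1)$ and $\rho(\beta-1+\delta)+\beta\le1$. Note that (2) forces $\sigma_m<\sigma$ a.s.

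\section{Local well-posedness}\label{sec:local}

The two nonlinear terms can be estimated together.

\begin{lemma}\label{lem:lipschitz}
The estimate \eqref{eq:lipschitz} holds.
\end{lemma}

\begin{proof}
Since $\delta\le1/2$, we have $X_{1-\delta/2}\hra H^{2-s,q}$. By \eqref{eq:transport}, the transport term is therefore bounded by the last term of \eqref{eq:lipschitz}.

For the other terms, define $r_0,r_1,r_2\in(1,\infty)$ by
\[
\frac d{r_0}=e,\qquad\frac d{r_1}=\frac{e-1}3,\qquad\frac d{r_2}=\frac{e+2}3,\qquad\text{so that}\quad\frac1{r_0}=\frac2{r_1}+\frac1{r_2}.
\]
By \eqref{eq:parameters}, we have $r_0\le q\le r_2$ and $3-e-\frac83\delta\ge1-\frac d{r_2}$. Sobolev's embedding theorem gives
\[
X_{1-2\delta/3}\hra H^{1,r_2}\hra L^{r_1},\qquad H^{1,r_0}\hra H^{1-s,q}=X_{1/2}.
\]
The function $h\ce(f,\psi^0)\colon\R\to\R\oplus\ell^2$ satisfies $|h'(y)-h'(y')|\lesssim(1+|y|+|y'|)|y-y'|$. With $R\ce1+|v|+|w|$, the chain rule yields
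\[
|h(v)-h(w)|+|\nabla(h(v)-h(w))|\lesssim R^2\big(|v-w|+|\nabla(v-w)|\big)+R\,|v-w|\,|\nabla w|.
\]
By H\"older's inequality,
\[
\|h(v)-h(w)\|_{H^{1,r_0}(\sO;\R\oplus\ell^2)}\lesssim\big(1+\|v\|_{H^{1,r_2}}^2+\|w\|_{H^{1,r_2}}^2\big)\|v-w\|_{H^{1,r_2}}.
\]
The embeddings above and the boundedness of $\Delta\colon X_{1/2}\to X_0$ complete the proof.
\end{proof}

From now on, $(u,\sigma)$ is the solution given by Theorem~\ref{thm:local}, and $(\sigma_m)$ is as in Definition~\ref{def:solution}. Statements about a random time interval are understood on the event where it is nonempty.

\begin{lemma}\label{lem:localserrin}
For all $a>0$ and $m\ge1$, we have $u\in L^4(a,\sigma_m;L^\infty)$ a.s.
\end{lemma}

\begin{proof}
By \eqref{eq:parameters}, $\XT\hra B^{d/q-1}_{q,p}$ and $3-s>d/q$. Thus \eqref{eq:interp} gives $\|u\|_\infty^4\lesssim\|u\|_{\XT}^{4-4\vartheta}\|u\|_{X_1}^{4\vartheta}$, where $4\vartheta=4/(4-e)\le1/\delta\le p$. On $(a,\sigma_m)$, the first factor is bounded and the second is integrable.
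\end{proof}

\section{Regularisation}\label{sec:reg}

We begin with the scalar inequality that handles the critical term. For $\varphi\ge0$, write
\[
I\varphi(t)\ce\int_0^t(t-t')^{-1/2}\varphi(t')\,\dd t'.
\]

\begin{lemma}\label{lem:gronwall}
Let $T<\infty$ and $r\in(4,\infty)$. Let $\varphi\in L^4(0,T)$, $b\in L^2(0,T)$ and $g\in L^r(0,T)$ be nonnegative. If $\varphi\le g+I(b\varphi)$ a.e., then $\varphi\in L^r(0,T)$.
\end{lemma}

\begin{proof}
Put $K\phi\ce I(b\1_{\{b>N\}}\phi)$. For $2<\rho<\infty$, the Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\|K\phi\|_{L^\rho}\le C_\rho\|b\1_{\{b>N\}}\|_{L^2}\|\phi\|_{L^\rho}.
\]
Fix $N$ so large that $K$ has norm at most $1/2$ on both $L^4$ and $L^r$. By H\"older's inequality $I\varphi$ is bounded, so $\tilde g\ce g+NI\varphi\in L^r$. As $K$ preserves positivity, we may iterate $\varphi\le\tilde g+K\varphi$ to get $\varphi\le\sum_{j<n}K^j\tilde g+K^n\varphi$. The sum converges in $L^r$, and $K^n\varphi\to0$ in $L^4$.
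\end{proof}

\begin{lemma}\label{lem:growth}
Let $k\in\{0,1,2\}$ and $\zeta\in[2,\infty)$. For $v\in X_1\cap H^{k,\zeta}$,
\begin{align}
\|G(v)\|_{\gamma(\nH^{-1,\zeta})}&\lesssim1+\|v\|_\infty,\label{eq:G0}\\
\|F(v)\|_{\nH^{k-3,\zeta}}+\|G(v)\|_{\gamma(\nH^{k-1,\zeta})}&\lesssim\big(1+\|v\|_\infty+\|v\|_{H^{k,\zeta}}\big)^3.\label{eq:Gk}
\end{align}
\end{lemma}

\begin{proof}
Note that $X_1\hra C(\overline\sO)$. For $\phi\in C^\infty(\overline\sO)$, the trace theorem gives
\[
|(\partial_jv,\phi)|=\Big|\int_{\partial\sO}v\phi\,\nu_j\,\dd S-(v,\partial_j\phi)\Big|\lesssim\|v\|_\infty\|\phi\|_{H^{1,\zeta'}}.
\]
Together with \eqref{eq:transport} and the linear growth of $\psi^0$, this proves \eqref{eq:G0}. For \eqref{eq:Gk}, use that $h=(f,\psi^0)$ satisfies $|h(v)|\lesssim(1+|v|)^3$ and $|\nabla h(v)|\lesssim(1+|v|)^2|\nabla v|$. The transport term was just estimated for $k=0$, and for $k\in\{1,2\}$ it is covered by \eqref{eq:transport}.
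\end{proof}

In the next result, $\tau$ is allowed to equal $\sigma$.

\begin{proposition}[Regularity criterion]\label{prop:criterion}
Let $T<\infty$, and let $\tau\le\sigma\wedge T$ be a stopping time such that
\begin{equation}\label{eq:criterion}
u\in L^4(a,\tau;L^\infty)\quad\text{a.s.\ for every }a>0.
\end{equation}
Then for every $a\in(0,T)$ there is a process $U$ on $[0,T]$ such that a.s.\ $U=u$ on $[a,\tau)$ and
\begin{equation}\label{eq:Ureg}
U\in H^{\theta,r}(0,T;\nH^{3-4\theta,\zeta})\cap C^\theta([0,T];\nH^{\alpha,\zeta})
\end{equation}
for all $\theta\in[0,1/2)$, $r\in(2,\infty)$, $\zeta\in[2,\infty)$ and $0\le\alpha<3-4\theta$.
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth function with $\eta=0$ on $[0,a/2]$ and $\eta=1$ on $[a,T]$, and let $\chi\ce\1_{[0,\tau)}$. On $[0,T]$ define
\[
Y\ce S*(\chi\eta F(u)),\qquad Z\ce S*(\chi\eta'u)+S\diamond(\chi\eta G(u)),\qquad U\ce Y+Z.
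\]
The integrals exist by \eqref{eq:criterion} and Lemma~\ref{lem:growth} with $k=0$. By the product rule, $\eta u$ and $U$ solve the same linear equation up to each $\tau\wedge\sigma_m$. Hence $U=\eta u$ on $[0,\tau)$. Each step below is carried out for all $a$ before we pass to the next, so its conclusion about $u$ is then available on $(a/2,\tau)$.

\emph{Step 1: The noise term.} Given $r\in(4,\infty)$, choose $\theta\in(\frac14-\frac1r,\frac14)$ and $\zeta>d/(1-4\theta)$. By \eqref{eq:criterion} and \eqref{eq:G0}, Theorem~\ref{thm:SMR} applies to $Z$ with $\alpha=1$ and time exponent $4$. With Sobolev's embedding in time and in space, we obtain
\[
Z\in H^{\theta,4}(0,T;\nH^{1-4\theta,\zeta})\hra L^r(0,T;L^\infty)\quad\text{a.s.}
\]

\emph{Step 2: Integrability in time.} Fix $\zeta\in[2,\infty)$ and let $\varphi\ce\chi\|\eta u\|_\zeta$. Since $|\eta f(u)|\le(1+\|u\|_\infty^2)|\eta u|$, the estimate \eqref{eq:smoothing} yields
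\[
\varphi\le\|Z\|_\zeta+I(b\varphi),\qquad b\ce C\1_{(a/2,\tau)}\big(1+\|u\|_\infty^2\big).
\]
By \eqref{eq:criterion}, a.s.\ $\varphi\in L^4(0,T)$ and $b\in L^2(0,T)$. Step 1 and Lemma~\ref{lem:gronwall}, applied pathwise, show that $u\in L^r(a,\tau;L^\zeta)$ a.s.\ for all $a>0$ and all finite $r,\zeta$. The same is then true of $f(u)$. Theorem~\ref{thm:SMR} with $\alpha=2$ gives $Y\in L^r(0,T;\nH^{2,4})\hra L^r(0,T;L^\infty)$. Together with Step 1, this proves the case $k=0$ of the statement
\begin{equation}\label{eq:Rk}
u\in L^r(a,\tau;L^\infty\cap H^{k,\zeta})\quad\text{a.s.\ for all }a>0,\ r\in(2,\infty),\ \zeta\in[2,\infty).
\end{equation}

\emph{Step 3: Smoothness in space.} Suppose that \eqref{eq:Rk} holds for some $k\in\{0,1,2\}$. By \eqref{eq:Gk}, Theorem~\ref{thm:SMR} applies to $U$ with $\alpha=k+1$. Hence a.s.
\[
U\in H^{\theta,r}(0,T;\nH^{k+1-4\theta,\zeta})\quad\text{for all }\theta\in[0,1/2),\ r\in(2,\infty),\ \zeta\in[2,\infty).
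\]
Taking $\theta=0$ gives \eqref{eq:Rk} for $k+1$. The last round, $k=2$, gives the first space in \eqref{eq:Ureg}. The second follows from the embedding $H^{\theta',r}\hra C^\theta$ in time, with $\theta'$ slightly larger than $\theta$ and $r>1/(\theta'-\theta)$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{Overview and proof strategy}
It remains to verify \eqref{eq:criterion} for $\tau=\sigma\wedge T$. We add a large multiple of $\|v\|_2^2$ to the free energy, so that the dissipation absorbs the It\^o correction. For $\lambda\ge1$, let
\[
\cE(v)\ce1+\int_\sO\Big(\frac12|\nabla v|^2+\frac14v^4+\frac\lambda2v^2\Big)\,\dd x.
\]
As $H^1\hra L^4$, this is a continuous polynomial on $H^1$, with
\[
\cE'(v)w=(\nabla v,\nabla w)+(v^3+\lambda v,w),\qquad\cE''(v)(w,w)=\|\nabla w\|_2^2+\int_\sO(3v^2+\lambda)w^2\,\dd x.
\]
For $v\in\nH^3$ we have $\cE'(v)w=(\mu(v)+(\lambda+1)v,w)$. Accordingly, the dissipation and twice the It\^o correction are
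\[
\mathcal D(v)\ce\big(\nabla\mu(v)+(\lambda+1)\nabla v,\nabla\mu(v)\big),\qquad Q(v)\ce\sum_{n\ge1}\cE''(v)\big(G_n(v),G_n(v)\big).
\]
We first bound $\cE(u)$ and $\nabla\mu(u)$, and then show that these control $\|u\|_\infty^4$.

\subsection{Energy estimate}

\begin{lemma}\label{lem:coercive}
There are $\lambda\ge1$ and $C>0$ such that, for all $v\in\nH^3$,
\[
-\mathcal D(v)+\tfrac12Q(v)\le-\|\nabla\mu(v)\|_2^2-Q(v)+C\cE(v),\qquad\sum_{n\ge1}|\cE'(v)G_n(v)|^2\le4\cE(v)Q(v).
\]
\end{lemma}

\begin{proof}
Since $\partial_\nu v=0$, integration by parts gives
\[
\mathcal D(v)=\|\nabla\mu(v)\|_2^2+(\lambda+1)\big(\|\Delta v\|_2^2+3\|v\nabla v\|_2^2-\|\nabla v\|_2^2\big).
\]
We have $|G(v)|\lesssim1+|v|+|\nabla v|$ and $|\nabla G(v)|\lesssim(1+|v|)|\nabla v|+|\nabla^2v|$. By \eqref{eq:ellreg},
\begin{equation}\label{eq:Q}
Q(v)\le C_0\big(\|\Delta v\|_2^2+\|v\nabla v\|_2^2\big)+C_\lambda\cE(v),
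\end{equation}
where $C_0$ does not depend on $\lambda$. The first claim follows for $\lambda\ce1+\frac32C_0$. The second follows from the Cauchy--Schwarz inequality in the form $|\cE'(v)w|^2\le4\cE(v)\,\cE''(v)(w,w)$.
\end{proof}

We fix this value of $\lambda$.

\begin{proposition}[Energy estimate]\label{prop:energy}
Let $0<a<T$, where in case \ref{a} we also allow $a=0$. For every $\Gamma\in\F_a$ with $\Gamma\subseteq\{\sigma>a\}$,
\[
\E\Big[\1_\Gamma\Big(\sup_{a\le t<\sigma\wedge T}\cE(u(t))+\int_a^{\sigma\wedge T}\|\nabla\mu(u)\|_2^2\,\dd t\Big)\Big]\le C_T\,\E\big[\1_\Gamma\,\cE(u(a))\big].
\]
The constant $C_T$ does not depend on $a$, $\Gamma$ or $u_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Localisation.} Almost surely,
\[
u\in C([a,\sigma);H^1)\cap L^2_\loc([a,\sigma);\nH^3).
\]
For $a>0$, this follows from Lemma~\ref{lem:localserrin} and Proposition~\ref{prop:criterion}, applied to the bounded stopping times $\sigma_m$. In case \ref{a} it is part of Definition~\ref{def:solution}, since then $X_1=\nH^3$ and $\XT=H^1$. Let $\Gamma_m\ce\Gamma\cap\{\sigma_m>a,\ \cE(u(a))\le m\}$ and
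\[
\tau_m\ce\sigma_m\wedge T\wedge\inf\Big\{t\in[a,\sigma):\cE(u(t))+\int_a^t\|u\|_{H^3}^2\,\dd t'\ge m\Big\}.
\]
Then $\Gamma_m\uparrow\Gamma$, and $\tau_m\uparrow\sigma\wedge T$ on $\Gamma$. By monotone convergence, it suffices to prove the estimate on $\Gamma_m\times[a,\tau_m]$ with a constant independent of $m$. We work on this set from now on. There $\int_a^{\tau_m}Q(u)\,\dd t$ is bounded, because $Q(v)\lesssim\cE(v)(1+\|v\|_{H^3}^2)$ by \eqref{eq:Q}.

\emph{Step 2: It\^o's formula.} We claim that
\begin{equation}\label{eq:ito}
\cE(u(t))=\cE(u(a))+\int_a^t\big(-\mathcal D(u)+\tfrac12Q(u)\big)\,\dd t'+M_t,\qquad M_t\ce\sum_{n\ge1}\int_a^t\cE'(u)G_n(u)\,\dd W^n.
\end{equation}
Let $P_N$ be the projection onto the first $N$ Neumann eigenfunctions. On $H^1$ and on $\nH^3$, these projections are uniformly bounded and converge strongly to the identity. The process $u_N\ce P_Nu$ satisfies $\dd u_N=\Delta P_N\mu(u)\,\dd t+P_NG(u)\,\dd W$. By the finite-dimensional It\^o formula,
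\begin{align*}
\dd\cE(u_N)={}&-\big(\nabla\mu(u_N)+(\lambda+1)\nabla u_N,\nabla P_N\mu(u)\big)\,\dd t\\
&+\frac12\sum_{n\ge1}\cE''(u_N)\big(P_NG_n(u),P_NG_n(u)\big)\,\dd t+\sum_{n\ge1}\cE'(u_N)P_NG_n(u)\,\dd W^n.
\end{align*}
The map $\mu\colon\nH^3\to H^1$ is continuous, and $\|\mu(v)\|_{H^1}\lesssim(1+\|v\|_{H^1}^2)\|v\|_{H^3}$ by \eqref{eq:GN}. So by dominated convergence, both $\mu(u_N)$ and $P_N\mu(u)$ tend to $\mu(u)$ in $L^2(a,\tau_m;H^1)$. This handles the first term. The maps $\cE,\cE',\cE''$ are continuous and bounded on bounded subsets of $H^1$, and $\sum_n\|G_n(u)\|_{H^1}^2\le Q(u)$. Hence the other terms converge by dominated convergence and It\^o's isometry. This proves \eqref{eq:ito}.

\emph{Step 3: Moments.} By \eqref{eq:ito} and Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:energyineq}
\cE(u(t))+\int_a^t\big(\|\nabla\mu(u)\|_2^2+Q(u)\big)\,\dd t'\le\cE(u(a))+C\int_a^t\cE(u)\,\dd t'+M_t,
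\end{equation}
and $\dd[M]\le4\cE(u)Q(u)\,\dd t$. In particular, $\1_{\Gamma_m}M_{\cdot\wedge\tau_m}$ is a martingale. Write $\E_m\ce\E[\1_{\Gamma_m}\,\cdot\,]$. Taking expectations at $t\wedge\tau_m$ and applying Gronwall's lemma, we find
\begin{equation}\label{eq:integrated}
\E_m\int_a^{\tau_m}\big(\cE(u)+\|\nabla\mu(u)\|_2^2+Q(u)\big)\,\dd t\le C_T\,\E_m\cE(u(a)).
\end{equation}
The Burkholder--Davis--Gundy and Young inequalities give
\[
\E_m\sup_{[a,\tau_m]}|M|\le\frac12\E_m\sup_{[a,\tau_m]}\cE(u)+C\,\E_m\int_a^{\tau_m}Q(u)\,\dd t.
\]
Now take the supremum in \eqref{eq:energyineq}, absorb the finite term $\frac12\E_m\sup\cE(u)$, and use \eqref{eq:integrated}.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimate}
The next lemma takes the place of an $H^3$-estimate. Its point is that $\Delta v$ and $v^3$ cannot cancel in $L^4$.

\begin{lemma}\label{lem:elliptic}
For all $v\in\nH^3$, we have $\|v\|_\infty^4\lesssim\cE(v)\|\nabla\mu(v)\|_2^2+\cE(v)^3$.
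\end{lemma}

\begin{proof}
Let $g\ce-\Delta v+v^3=\mu(v)+v$. As $v$ is bounded, we may test with $v^9\in H^1$. Since $(-\Delta v,v^9)=9\int_\sO v^8|\nabla v|^2\,\dd x\ge0$, we get
\[
\|v^3\|_4^4\le(g,v^9)\le\|g\|_4\|v^3\|_4^3.
\]
Thus $\|v^3\|_4\le\|g\|_4$, and so $\|\Delta v\|_4\le2\|g\|_4$. Moreover, $|\int_\sO\mu(v)\,\dd x|=|\int_\sO f(v)\,\dd x|\lesssim\cE(v)$. By \eqref{eq:ellreg} and the Sobolev--Poincar\'e inequality,
\[
\|v\|_{H^{2,4}}\lesssim\|\mu(v)\|_4+\|v\|_4\lesssim\|\nabla\mu(v)\|_2+\cE(v).
\]
The claim follows from the first inequality in \eqref{eq:GN} and $\|v\|_4^2\lesssim\cE(v)$.
\end{proof}

\subsection{Global well-posedness in dimensions 3 and 4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<a<T$. Apply Proposition~\ref{prop:energy} with $\Gamma=\{\sigma>a,\ \cE(u(a))\le j\}$ for $j=1,2,\dots$. This shows that
\[
\sup_{a\le t<\sigma\wedge T}\cE(u(t))+\int_a^{\sigma\wedge T}\|\nabla\mu(u)\|_2^2\,\dd t<\infty\quad\text{a.s.\ on }\{\sigma>a\}.
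\]
By Lemma~\ref{lem:elliptic}, condition \eqref{eq:criterion} holds with $\tau=\sigma\wedge T$. Choose $\alpha\in(3-s-4\delta,3)$, so that $\nH^{\alpha,q}\hra\XT$. By Proposition~\ref{prop:criterion}, $u$ agrees on $[a,\sigma\wedge T)$ with a process whose paths lie in $C([0,T];\XT)$. Hence $\lim_{t\uparrow\sigma}u(t)$ exists in $\XT$ a.s.\ on $\{a<\sigma<T\}$, and this event is null by Theorem~\ref{thm:local}. Letting $a\downarrow0$ and $T\uparrow\infty$ gives $\sigma=\infty$ a.s. With the uniqueness in Theorem~\ref{thm:local}, this proves \ref{i}.

We now have \eqref{eq:Ureg} with $U=u$ on $[a,T)$. This gives \eqref{eq:reg}. It also gives \eqref{eq:hoelder}, because $\nH^{\alpha,\zeta}\hra C^\beta(\overline\sO)$ for $\beta<\alpha$ and large $\zeta$. Applying \eqref{eq:hoelder} with the pairs $(\theta,0)$ and $(0,6\theta)$ completes the proof of \ref{ii}.

Assertion \ref{iii}, including $t=0$ in case \ref{a}, follows from Proposition~\ref{prop:energy} with $\Gamma=\Omega$, since
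\[
\|v\|_{H^1}^2\lesssim\cE(v)\lesssim1+\|v\|_4^4+\|v\|_{H^1}^2.
\]
The other claims in case \ref{a} follow from $X_1=\nH^3$ and $\XT=H^1$.

Finally, given $\varepsilon>1/3$, pick $\vartheta\in(1/3,\min\{\varepsilon,1/2\})$ and set
\[
s=\frac23,\qquad\kappa=0,\qquad q=\frac d{1+\vartheta},\qquad p=\frac{12}{7-3\vartheta}.
\]
Then $p>2$, $2<q<\frac{3d}4=\frac{2d}{2+s}$ and $\frac1p=1-\frac14(s+\frac dq)$, so we are in case \ref{b}. Moreover, $\nH^{\varepsilon,q}\hra\nB^\vartheta_{q,p}=\XT$.
\end{proof}

The following remark is not part of the proof. It justifies the comment on H\"older spaces after Theorem~\ref{thm:main}.

\begin{remark}\label{rem:hoelder}
In general, $\nabla^2u$ does not belong to $C^{1/3}_\loc((0,\infty);C(\overline\sO))$ almost surely. Let $\sO$ be the unit ball and $u_0(x)=x_1$, and consider case \ref{a} with the noise $\sum_{n=1}^d\partial_nu\,\dd W^n$. Suppose that $\nabla^2u$ has this regularity a.s.

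Fix $t>0$ and $x_0\in\partial\sO$. For small $h>0$, let $\epsilon\ce h^{1/5}$, and let $\rho_\epsilon$ be a standard mollifier of radius $\epsilon$ centred at $(1-2\epsilon)x_0$. Applying $\ell(v)\ce(x_0\cdot\nabla v,\rho_\epsilon)$ to the equation gives
\[
\ell\big(u(t+h)-u(t)\big)=\int_t^{t+h}\ell(\Delta\mu(u))\,\dd t'+\sum_{n=1}^d\int_t^{t+h}\ell(\partial_nu)\,\dd W^n.
\]
Since $x_0\cdot\nabla u(\cdot,x_0)=0$, the left-hand side is $O(\epsilon h^{1/3})=O(h^{8/15})$. By \eqref{eq:hoelder}, $\mu(u)$ is locally bounded in $C^{3/4}(\overline\sO)$, so the drift term is $O(h\epsilon^{-9/4})=O(h^{11/20})$. Both are $o(h^{1/2})$.

Put $\xi\ce\nabla^2u(t,x_0)x_0$. By the continuity of $\nabla^2u$, the last term equals $\sum_n\xi_n(W^n(t+h)-W^n(t))$ up to an error that is $o(h^{1/2})$ in probability. Conditionally on $\F_t$, this sum is centred Gaussian with variance $h|\xi|^2$. Therefore $\xi=0$ a.s.

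By continuity, a.s.\ $\nabla^2u(t,x)x=0$ for all $t>0$ and $x\in\partial\sO$. Differentiating $x\cdot\nabla u=0$ along the sphere now shows that $u(t)$ is constant on $\partial\sO$. This contradicts $u(t)\to x_1$ in $H^1$ as $t\downarrow0$.
\end{remark}

\end{document}
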